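\documentclass[onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vp}{\varphi}
\newcommand{\dvp}{\frac{d\varphi}{2\pi}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Distribution of chirality in the quantum walk with random coins:
Gaussian fluctuations and maximal entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time distribution of chirality is studied for the quantum walk on
the line when a new coin is drawn at each step from an arbitrary probability
law. It is proved that, outside three explicit families of laws, almost every
coin sequence drives all initial states to the balanced chirality distribution
and to maximal coin-position entanglement. In the three families the
entanglement can remain arbitrarily small forever. The approach to the limit
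is also determined. The reduced coin state has Gaussian fluctuations of size
$t^{-1/4}$ with an explicit covariance, and the entropy deficit is of order
$t^{-1/2}$. The only departure occurs for a class of critical laws, whose
mean deficit is of order $t^{-1/2}\ln t$.
\end{abstract}

\pacs{03.67.-a, 03.65.Ud, 02.50.Ga}
\maketitle

\section{Introduction}

The quantum walk (QW) on the line couples the position of a particle to a
two-level system, its chirality or coin. Although the evolution is unitary,
the coin alone can relax, with the position acting as its environment. The
entanglement produced in this way is one of the resources that the QW offers
for quantum information processing.

For a fixed coin operator the relaxation is well understood. Carneiro
\emph{et al.} \cite{Carneiro} and Abal \emph{et al.} \cite{Abal} studied the
limiting entanglement and its dependence on the initial state. Romanelli
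\cite{Romanelli} introduced the global chirality distribution (GCD), the pair
of probabilities $(P_L,P_R)$ summed over positions. He showed that it has a
limit, which depends on the initial state. He also showed that the
entanglement becomes maximal when the interference term $Q$ in the master
equation of the GCD tends to zero, and he constructed special initial states
for which this happens.

Coins that vary in time were later found to remove the need for special
states. Chandrashekar \cite{Chandra} observed numerically that temporal
disorder enhances the entanglement. Vieira, Amorim and Rigolin
\cite{VAR,VAR2} argued that it makes the entanglement maximal for every
initial state. Their argument assumes that the difference between consecutive
reduced coin states tends to zero. They verified this assumption numerically
and found a decay $t^{-1/4}$. The argument also needs continuously distributed
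coins, and they report having no proof for a random choice between two coins.
Further simulations \cite{Orthey} and a photonic experiment \cite{Wang}
support the effect, and Ref.~\cite{Fang} designs coin sequences that give
maximal entanglement at a prescribed step. The rigorous theory of
Refs.~\cite{Ahlbrecht,Joye}, which follows the momentum-space method of
Ref.~\cite{Brun}, treats the state averaged over the coins. That average does
not determine the entanglement, because an average of product states can have
a maximally mixed coin.

In this work we solve the problem for individual coin sequences and for every
law of independent, identically distributed coins. We obtain three results.
First, we give a necessary and sufficient condition for all initial states to
become maximally entangled (Theorem~\ref{t1}). This proves the statement of
Ref.~\cite{VAR} without its assumption, includes two-coin walks, and
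identifies all the exceptions. Second, we prove a central limit theorem for
the reduced coin state, which gives the exponent $1/4$, the prefactor and the
limiting distribution (Theorem~\ref{t2}). Third, we find the laws for which
the pure power law fails and compute their logarithmic correction
(Theorem~\ref{t3}). The main tool is a decay estimate for correlations among
any number of momenta, which stays sharp when the momenta approach each other.
Averaged tensor powers of $SU(2)$ products were used for a different problem
in Ref.~\cite{Rodgers}.

Section~\ref{s2} defines the model and the classes of coin laws.
Section~\ref{s3} sets up master equations for the moments of the GCD and
bounds their decay. Section~\ref{s4} obtains the asymptotic solution.
Section~\ref{s5} turns it into results on the entropy of entanglement and
works out examples, and Sec.~\ref{s6} concludes.

\section{The QW with random coins}\label{s2}

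Let $\psi_t(j)=(a_j(t),b_j(t))^T$, $j\in\mathbb Z$, be the normalized
amplitudes of left and right chirality. At step $t$ a coin $C_t\in U(2)$ acts
at every site. The upper component then moves one site to the left and the
lower component one site to the right. The $C_t$ are independent with a common
law, and $\E$ denotes the average over them. The map studied in
Ref.~\cite{Romanelli} corresponds to the constant coin
$K(\theta)=\sigma_3\cos\theta+\sigma_1\sin\theta$.

With $P_L=\sum_j|a_j|^2$, $P_R=\sum_j|b_j|^2$ and $Q=\sum_ja_jb_j^*$, the
reduced coin state is
\begin{equation}
\rho_c=\begin{pmatrix}P_L&Q\\Q^*&P_R\end{pmatrix}
=\frac{1+r_t\cdot\sigma}{2},\qquad
r_t=(2\,\mathrm{Re}\,Q,\,-2\,\mathrm{Im}\,Q,\,P_L-P_R).
\end{equation}
The entanglement is maximal exactly when $r_t=0$.

Each coin defines a rotation $W\in SO(3)$ by
$C(u\cdot\sigma)C^\dagger=(Wu)\cdot\sigma$. Let $\cW$ be the support of the
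law of $W$. We write $J(a)u=a\times u$ and $Z(\vp)=e^{\vp J(e_3)}$, and we
call $e_3$ vertical. A half-turn is a rotation by $\pi$.

The Fourier transform $\hat\psi_t(k)=\sum_j\psi_t(j)e^{ikj}$ obeys
$\hat\psi_t=e^{-ik\sigma_3}C_t\hat\psi_{t-1}$. One step therefore rotates the
vector $s_t(k)=\hat\psi_t^\dagger\sigma\hat\psi_t$ by $Z(2k)W_t$. We use
$\vp=2k$ (mod $2\pi$) as the momentum and put
$f(\vp)=[s_0(\vp/2)+s_0(\vp/2+\pi)]/2$. Then
\begin{equation}\label{r}
r_t=\int G_t(\vp)f(\vp)\dvp,\qquad
G_t(\vp)=g_\vp(W_t)\cdots g_\vp(W_1),\qquad g_\vp(W)=Z(\vp)W .
\end{equation}
Every initial state has $f\in L^1$. An absolutely summable state has
continuous $f$, and a state localized at one site has $f\equiv r_0$ with
$|r_0|=1$. We use Eq.~(\ref{r}) for arbitrary $f\in L^1$. It is linear in $f$,
and for every coin sequence
\begin{equation}\label{contr}
|r_t|\le\|f\|_1 .
\end{equation}

We call the law \emph{exceptional} in any of the following cases.
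\begin{itemize}
\item[(E1)] $\cW$ has one element. The coin is fixed up to a phase.
\item[(E2)] $We_3=\pm e_3$ for each $W\in\cW$. Every coin is diagonal or
antidiagonal.
\item[(E3)] $\cW=\{W_+,W_-\}$, where $W_-e_3=-e_3$ and $W_-^{-1}W_+$ is a
half-turn. There are two coins, $C_-$ is antidiagonal, and
$\tr C_-^\dagger C_+=0$. The Hadamard coin together with $\sigma_2$ is an
example.
\end{itemize}
Two further properties matter for the fluctuations of a nonexceptional law.
\begin{itemize}
\item The law is \emph{real} if there are horizontal unit vectors $x,x'$ with
$Wx=\pm x'$ for each $W\in\cW$. The coins are then real orthogonal, up to
global phases and two fixed diagonal factors.
\item The law is \emph{critical} if there are unit vectors $m,m'$ with $Wm=m'$
for all $W\in\cW$ and $m_3'=-m_3\ne0$. All the coins then act alike on one
coin state and exchange its two unequal chirality probabilities.
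\end{itemize}

\section{Master equations for the chirality and its moments}\label{s3}

Throughout this section the law is nonexceptional. The letters $c,C$ denote
positive constants, and all error terms are uniform in $W\in\cW$. For
$3\times3$ matrices we use the Hilbert--Schmidt norm. We often write $g_\vp$
for $g_\vp(W)$.

For $\Phi=(\vp_1,\dots,\vp_n)$ let
$\pi_\Phi(W)=g_{\vp_1}\otimes\dots\otimes g_{\vp_n}$ act on
$(\mathbb C^3)^{\otimes n}$. Independence of the coins gives a closed equation
for the moments of each order,
\begin{equation}\label{master}
\E\,[G_t(\vp_1)\otimes\dots\otimes G_t(\vp_n)]=T(\Phi)^t,\qquad
T(\Phi)=\E\,\pi_\Phi(W).
\end{equation}
For $n=1$ we write $M(\vp)=\E g_\vp$. The decay in Eq.~(\ref{master}) is
controlled by the distance from having a common eigenvector,
\begin{equation}
\varepsilon(\Phi)=\min_{\|\Psi\|=1,\ |\lambda|=1}\ \max_{W\in\cW}
\|\pi_\Phi(W)\Psi-\lambda\Psi\| .
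\end{equation}
Indeed, the maximum over $\cW$ of $\|W^{\otimes n}\Psi-\Psi'\|$ and its root
mean square are seminorms of $(\Psi,\Psi')$ with the same kernel. They are
therefore equivalent. Taking $\Psi'=\lambda\bigotimes_jZ(-\vp_j)\Psi$, we
obtain for unit $\Psi$, uniformly in $\Phi$,
\begin{equation}\label{equiv}
\max_W\|\pi_\Phi\Psi-\lambda\Psi\|^2\le C\,\E\|\pi_\Phi\Psi-\lambda\Psi\|^2
=2C\left[1-\mathrm{Re}\,\bar\lambda\langle\Psi,T\Psi\rangle\right].
\end{equation}
So the numerical radius $w(T)=\max_{\|\Psi\|=1}|\langle\Psi,T\Psi\rangle|$ is
at most $1-c\varepsilon^2$. Berger's inequality $w(T^t)\le w(T)^t$
\cite{Pearcy} and the bound $\|A\|\le2w(A)$ give
\begin{equation}\label{decay}
\|T(\Phi)^t\|\le2e^{-ct\,\varepsilon(\Phi)^2}.
\end{equation}
The rest of the section estimates $\varepsilon$.

\subsection{Special momenta}

We call $\vp$ \emph{reducible} if the rotations $g_\vp(W)$, $W\in\cW$, leave a
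common real line invariant. Define
\begin{equation}
\eta(\vp)^2=\min\left\{\E\|g_\vp Ng_\vp^T-N\|^2:\
N\in\mathbb C^{3\times3},\ \tr N=0,\ \|N\|=1\right\}.
\end{equation}
This function vanishes exactly at the reducible momenta. To see this, note
that a nonscalar commuting matrix may be taken real. It then has a real
eigenspace, which is an invariant line or plane. The function $\eta$ is
Lipschitz in the family $(g_\vp(W))_{W\in\cW}$ and is unchanged when that
family is conjugated by a unitary matrix.

\begin{lemma}\label{l1}
There are finitely many reducible momenta. On each side of a reducible
$\vp_0$, the ratio $\eta(\vp_0+h)/|h|$ is positive and analytic in small $h$,
up to and including $h=0$.
\end{lemma}

\begin{proof}
Suppose that $\eta(\vp_\nu)=o(h_\nu)$ along a sequence $\vp_\nu=\vp_0+h_\nu$
with $0\ne h_\nu\to0$. By Eq.~(\ref{equiv}) there are traceless $N_\nu$, with
norms bounded above and below, that commute with every $g_{\vp_\nu}$ up to
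$o(h_\nu)$. We may take them real and symmetric. For this, pass to the real or
imaginary part, then to the symmetric or antisymmetric part, and in the last
case to the traceless part of the square.

Such a matrix has a simple eigenvalue separated from the others by a fixed
gap. Its unit eigenvector obeys $g_{\vp_\nu}n_\nu=\pm n_\nu+o(h_\nu)$. Along a
subsequence $n_\nu\to n$ and $g_{\vp_0}(W)n=\varsigma(W)n$ with
$\varsigma(W)=\pm1$, and the signs for $n_\nu$ are eventually $\varsigma(W)$.
Since (E2) is excluded, $n\ne\pm e_3$.

Let $\mathcal L$ be the space of vectors $u$ for which $\varsigma(W)Wu$ does
not depend on $W$, and let $Au$ be the common value. The vectors $n_\nu$ are
within $o(h_\nu)$ of $\mathcal L$, so we may assume that they lie in it. Then
\begin{equation}\label{An}
An_\nu=Z(-\vp_\nu)n_\nu+o(h_\nu),\qquad An=Z(-\vp_0)n .
\end{equation}
Because $n$ is not vertical, Eq.~(\ref{An}) rules out $n_\nu=n+o(h_\nu)$.
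Hence $\dim\mathcal L\ge2$. A rotation is determined by its action on a plane,
and (E1) is excluded. It follows that $\cW=\{W_+,W_-\}$ with $W_\pm=\pm A$ on
$\mathcal L$, that $\mathcal L$ is a plane, and that $W_-^{-1}W_+$ is a
half-turn.

The functional $u\mapsto(Au-u)\cdot e_3$ on $\mathcal L$ vanishes at $n$ and
is $o(h_\nu)$ at $n_\nu$. If it were nonzero we would again have
$n_\nu=n+o(h_\nu)$. So $A$ preserves vertical components. If
$e_3\in\mathcal L$, this gives (E2). Otherwise $A$ extends to $O\in O(3)$ with
$Oe_3=e_3$. If $\det O=1$, the second relation in Eq.~(\ref{An}) gives
$O=Z(-\vp_0)$, which contradicts the first. If $\det O=-1$, then $W_-=-O$,
which is (E3).

Thus $\eta(\vp_0+h)\ge c|h|$ for small $h$, and the zeros of $\eta$ are
isolated. Now $\eta^2$ is the lowest eigenvalue of a Hermitian matrix that is
analytic in $\vp$. By Rellich's theorem \cite{Kato} it agrees with an analytic
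function on each side of $\vp_0$. That function lies between $ch^2$ and
$Ch^2$, which proves the last assertion.
\end{proof}

We call $\vp$ \emph{stalled} if there is $v\in\mathbb R^3$ such that
\begin{equation}\label{stall}
g_\vp(W)v=v-e_3\quad\text{for all }W\in\cW .
\end{equation}
At an irreducible momentum the $g_\vp$ have no common eigenvector, so $M(\vp)$
has spectral radius less than one. With $v=(1-M)^{-1}e_3$ we define
\begin{equation}\label{D}
D(\vp)=e_3\cdot(1+M)(1-M)^{-1}e_3=2v_3-1=|v|^2-|Mv|^2=\E\,|g_\vp v-v+e_3|^2 .
\end{equation}
This is the momentum-dependent diffusion constant of the averaged walk
\cite{Ahlbrecht,Joye}. It vanishes exactly when $\vp$ is stalled.

We call $\vp$ \emph{regular} if it is not stalled and the $g_\vp(W)$ generate
a dense subgroup of $SO(3)$. Two momenta are \emph{conjugate} if one
$X\in SO(3)$ satisfies $g_\vp X=Xg_{\vp'}$ for all $W\in\cW$.

\begin{lemma}\label{l2}
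(a) A stalled momentum exists if and only if the law is critical. It is then
unique and irreducible.

(b) All but finitely many momenta are regular.

(c) There is $\bar\vp$ such that a momentum $\vp'\ne\vp$ conjugate to $\vp$
must equal $2\bar\vp-\vp$. If the law is neither real nor critical, distinct
momenta are never conjugate.

(d) If $\vp_1,\dots,\vp_p$ are regular and pairwise nonconjugate, the tuples
$(g_{\vp_1}(W),\dots,g_{\vp_p}(W))$ generate a dense subgroup of $SO(3)^p$.
\end{lemma}

\begin{proof}
(a) Equation~(\ref{stall}) gives $|v|=|v-e_3|$, so $v_3=1/2$. The vector $Wv$
does not depend on $W$ and has third component $-1/2$, so the law is critical.
Conversely, for a critical law $v=m/(2m_3)$ solves Eq.~(\ref{stall}) for some
$\vp$. The vector $v$ lies on the axis of $W^{-1}W'$ for any $W\ne W'$ in
$\cW$, so it is unique. It is not vertical, since (E2) is excluded, and so it
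determines $\vp$. Finally, Eq.~(\ref{stall}) implies
$g_{\vp+h}=e^{hJ(v)}g_\vp e^{-hJ(v)}+O(h^2)$. Hence
$\eta(\vp+h)=\eta(\vp)+O(h^2)$, and Lemma~\ref{l1} forces $\eta(\vp)>0$.

(b) Choose $W_0\in\cW$ with $w_0=(W_0)_{33}>-1$. In Euler angles,
\begin{equation}\label{trace}
\tr g_\vp(W_0)=w_0+(1+w_0)\cos(\vp-\bar\vp)
\end{equation}
for some $\bar\vp$. A proper closed subgroup of $SO(3)$ either leaves a line
invariant or is tetrahedral, octahedral or icosahedral. The last three types
allow only finitely many traces. Lemma~\ref{l1}, part (a) and
Eq.~(\ref{trace}) give the claim.

(c) The first statement follows from Eq.~(\ref{trace}). Now let
$g_\vp X=Xg_{\vp'}$ with $\vp\ne\vp'$. Then $X\ne1$, and
\[
WXW^{-1}=Z(-\vp)XZ(\vp')=:Y\quad\text{for all }W\in\cW .
\]
Let $m$ be the axis of $X$. Then $Y$ is the rotation by the same angle about
$Wm$. So $Wm=m'$ for a fixed $m'$, or $Wm=\pm m'$ if $X$ is a half-turn. From
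$Y_{33}=X_{33}$ we get $|m'_3|=|m_3|$.

If $m_3=0$ the law is real. If $m_3'=-m_3\ne0$ and $X$ is not a half-turn, it
is critical. In all other cases we may take $m_3'=m_3\ne0$. Then
$Y=Z(\beta)XZ(-\beta)$ for some $\beta$, so
$Z(\vp+\beta)=XZ(\vp'+\beta)X^{-1}$. As $\vp\ne\vp'$, this requires
$Xe_3=-e_3$, which contradicts $m_3\ne0$.

(d) This is Goursat's argument. By induction, the closure $\Gamma$ projects
onto $SO(3)^{p-1}$ and onto the last factor. Its intersection with the last
factor is normal there. Since $SO(3)$ is simple, either $\Gamma=SO(3)^p$ or
$\Gamma$ is the graph of a continuous surjective homomorphism
$SO(3)^{p-1}\to SO(3)$. Such a homomorphism is an inner automorphism applied
to one coordinate. That would make two of the momenta conjugate.
\end{proof}

\subsection{Two momenta}

For $n=2$ we identify tensors with matrices, so that
$T(\vp,\vp')X=\E\,g_\vp Xg_{\vp'}^T$. Suppose that $\|X\|=1$, $|\lambda|=1$
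and $\max_W\|g_\vp Xg_{\vp'}^T-\lambda X\|\le s$. Then $X^\dagger X$ commutes
with every $g_{\vp'}$ up to $O(s)$. If the traceless part of $X^\dagger X$ has
norm at least $1/10$, we conclude that
\begin{equation}\label{alt1}
\eta(\vp')\le Cs .
\end{equation}
Otherwise $X^\dagger X$ is close to $1/3$, and the unitary matrix
$U=X(X^\dagger X)^{-1/2}$ satisfies
\begin{equation}\label{alt2}
g_\vp U=\lambda Ug_{\vp'}+O(s),\qquad \lambda^3=1+O(s).
\end{equation}
The second relation follows by taking determinants in the first.

\begin{lemma}\label{l3}
Let $I$ be a closed set that contains no stalled momentum. Then
\[
\sup_\vp\int_I\|T(\vp,\vp')^t\|\,d\vp'\le Ct^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\Delta(\vp',\vp'')=\min_U\max_W\|g_{\vp'}U-Ug_{\vp''}\|$, the minimum
being over unitary $U$. We first show that
\begin{equation}\label{bilip}
\Delta(\vp',\vp'')\ge c\,|\vp'-\vp''|
\end{equation}
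on a small closed arc on either side of any $\vp_0\in I$.

If $\vp_0$ is reducible, this follows from
$|\eta(\vp')-\eta(\vp'')|\le C\Delta$ and Lemma~\ref{l1}. Let $\vp_0$ be
irreducible, and suppose that $g_{\vp'}U-Ug_{\vp''}=o(h)$ along a sequence
$\vp',\vp''\to\vp_0$, where $h=\vp'-\vp''\ne0$. Write $U=\zeta+N$ with $\zeta$
scalar and $N$ traceless. Then
\[
g_{\vp''}N-Ng_{\vp''}+hJ(e_3)g_{\vp''}U=o(h).
\]
Since $\eta(\vp_0)>0$, we have $N=O(h)$. A limit point $N_0$ of $N/(\zeta h)$
satisfies $J(e_3)=N_0-g_{\vp_0}N_0g_{\vp_0}^T$. The real antisymmetric part
$J(v)$ of $N_0$ then solves Eq.~(\ref{stall}), a contradiction.

By compactness, finitely many arcs on which Eq.~(\ref{bilip}) holds cover $I$.
Fix $\vp$ and consider the $\vp'\in I$ with $\varepsilon(\vp,\vp')\le s$.
Those that satisfy Eq.~(\ref{alt1}) have measure $O(s)$, by Lemma~\ref{l1}.
The others satisfy Eq.~(\ref{alt2}), in which $\lambda$ may be replaced by a
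cube root of unity. Two of them with the same root have $\Delta=O(s)$. If they
lie in the same arc, they are within $O(s)$ of each other. Hence the whole set
has measure $O(s)$, uniformly in $\vp$. Integrating Eq.~(\ref{decay})
completes the proof.
\end{proof}

From Eq.~(\ref{r}),
\begin{equation}\label{second}
\E|r_t|^2=\iint\tr\left[T(\vp,\vp')^t\left(f(\vp)f(\vp')^T\right)\right]
\dvp\frac{d\vp'}{2\pi}.
\end{equation}
The norm $\|T(\vp,\vp')^t\|$ is symmetric in its two momenta. For a
noncritical law, Lemma~\ref{l3} and the inequality
$2|f(\vp)||f(\vp')|\le|f(\vp)|^2+|f(\vp')|^2$ therefore give
\begin{equation}\label{L2}
\E|r_t|^2\le Ct^{-1/2}\|f\|_2^2 .
\end{equation}

\subsection{Any number of momenta}

We call a compact set of regular momenta \emph{admissible} if no two distinct
points in it are conjugate. Put
$d(\Phi)=\max_i\min_{j\ne i}|\vp_i-\vp_j|$, with distances measured on the
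circle, and $d=1$ if $n=1$. The next lemma says that a single momentum at
distance $d$ from all the others forces decay at rate $d^2$, however the
others are clustered.

\begin{lemma}\label{l4}
For every admissible $\mathcal K$ and every $n$ there is $c>0$ such that
$\varepsilon(\Phi)\ge c\,d(\Phi)$ on $\mathcal K^n$.
\end{lemma}

\begin{proof}
Otherwise there are $\Phi^\nu\in\mathcal K^n$, unit vectors $\Psi_\nu$ and
phases $\lambda_\nu$ with
\begin{equation}\label{almost}
\pi_{\Phi^\nu}(W)\Psi_\nu=\lambda_\nu\Psi_\nu+o(d_\nu),\qquad
d_\nu=d(\Phi^\nu)>0 .
\end{equation}
We pass to subsequences whenever needed. We may assume that $i=1$ attains the
maximum in $d_\nu$, and that $\Phi^\nu$, $\lambda_\nu$ and $\Psi_\nu\to\Psi$
converge.

For a partition $\mathcal P$ of $\{1,\dots,n\}$, let $SO(3)^{\mathcal P}$ act
by applying one rotation to all the tensor factors of each block. Call
$\mathcal P$ good if this group fixes $\Psi$ and the momenta in each block
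have a common limit.

The partition according to limits is good. Indeed, by Eq.~(\ref{almost}) and
Lemma~\ref{l2}(d), its group preserves the line $\mathbb C\Psi$, and this
group has no nontrivial character. This also shows that $\lambda_\nu\to1$. On
the other hand, $\{1\}$ cannot be a block of a good partition, because
rotations fix no nonzero vector of $\mathbb C^3$. We obtain a contradiction by
showing that every good partition has a strictly finer good partition.

Let $\mathcal P$ be good, and let $\delta_\nu\to0$ be the largest diameter of
the momenta in a block. Since $\{1\}$ is not a block, $\delta_\nu\ge d_\nu$.
Choose one momentum $\vp_B^\nu$ from each block $B$, and write
$\vp_j^\nu=\vp_B^\nu+\delta_\nu u_j^\nu$ for $j\in B$. We may assume that
$u_j^\nu\to u_j$, and that in at least one block the $u_j$ are not all equal.

Let $\pi_\nu^0(W)$ be obtained from $\pi_{\Phi^\nu}(W)$ by replacing each
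$\vp_j^\nu$ with its $\vp_B^\nu$. This operator belongs to the action of
$SO(3)^{\mathcal P}$, so $\pi_\nu^0\Psi_\nu\to\Psi$. Let $J_j(a)$ denote
$J(a)$ acting on factor $j$, and put $A_B(a)=\sum_{j\in B}u_jJ_j(a)$.
Expanding Eq.~(\ref{almost}) to first order in $\delta_\nu$ gives
\begin{equation}\label{first}
\left(\pi_\nu^0(W)-\lambda_\nu\right)\frac{\Psi_\nu}{\delta_\nu}
+\sum_BA_B(e_3)\Psi\longrightarrow0 .
\end{equation}

Let $E_B\cong\mathbb C^3\otimes\mathbb C^{N_B}$ be the isotypic subspace on
which the factor $B$ of $SO(3)^{\mathcal P}$ acts by the vector representation
and the other factors act trivially. These subspaces are mutually orthogonal.
Since $\Psi$ is fixed by the group, $a\mapsto A_B(a)\Psi$ is an intertwiner.
Thus $A_B(a)\Psi=a\otimes\xi_B\in E_B$ for some $\xi_B$. Let $\chi_\nu$ be the
projection of $\Psi_\nu/\delta_\nu$ on $E_B$. Equation~(\ref{first}) gives
\[
\left[(g_{\vp_B^\nu}-\lambda_\nu)\otimes1\right]\chi_\nu+e_3\otimes\xi_B
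\longrightarrow0 .
\]
Let $\vp_B\in\mathcal K$ be the limit of $\vp_B^\nu$. The $\chi_\nu$ are
bounded, since otherwise a normalized limit would yield a vector fixed by all
the $g_{\vp_B}$. A limit point $\chi$ satisfies
$[(g_{\vp_B}-1)\otimes1]\chi=-e_3\otimes\xi_B$. If $\xi_B\ne0$, we contract the
second factor with $\xi_B/\|\xi_B\|^2$ and take real parts. This gives
Eq.~(\ref{stall}) at a regular momentum, which is impossible. So
$A_B(a)\Psi=0$ for all $a$ and $B$.

The operators that annihilate $\Psi$ form a Lie algebra. Moreover,
\[
\Big[\sum_{j\in B}u_j^{\,l}J_j(a),\ \sum_{j\in B}u_jJ_j(b)\Big]
=\sum_{j\in B}u_j^{\,l+1}J_j(a\times b).
\]
Hence $\sum_{j\in B}q(u_j)J_j(a)\Psi=0$ for every polynomial $q$, the constant
term being covered by the invariance of $\Psi$. By interpolation, $\Psi$ is
fixed by the rotations acting on any level set of $u$ within $B$. These level
sets form the required finer partition.
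\end{proof}

\section{Asymptotic solution for the chirality}\label{s4}

\subsection{Moments and long-time limit}

\begin{lemma}\label{l5}
Let the law be nonexceptional. Let $F(\vp)$ be a continuous real $3\times3$
matrix function that vanishes outside an admissible set $\mathcal K$, and let
$Y_t=\int\tr(F^TG_t)\,d\vp/2\pi$. Then all moments of $t^{1/4}Y_t$ converge to
those of a centered Gaussian variable with variance
\begin{equation}\label{var}
\int\frac{\|F(\vp)\|^2}{\sqrt{12\pi D(\vp)}}\dvp .
\end{equation}
\end{lemma}

\begin{proof}
By Eq.~(\ref{master}), $\E Y_t^n$ is the integral over $\mathcal K^n$ of the
Hilbert--Schmidt product of $\bigotimes_jF(\vp_j)$ with $T(\Phi)^t$. By
Lemma~\ref{l4} and Eq.~(\ref{decay}), the integrand is $O(e^{-ctd(\Phi)^2})$.
This settles $n=1$.

For $n\ge2$, join two indices when their momenta are within $s$. If
$d(\Phi)\le s$, this graph has no isolated vertex, so a spanning forest has at
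least $\lceil n/2\rceil$ edges. The set $\{d\le s\}$ therefore has measure
$O(s^{\lceil n/2\rceil})$. For odd $n$ this gives
$\E Y_t^n=O(t^{-(n+1)/4})=o(t^{-n/4})$.

Let $n=2p$. Fix a large $\ell$ and a small $\tau$, and take $s=\ell/\sqrt t$.
We discard three regions.
\begin{itemize}
\item The region $d>s$ contributes at most $t^{-p/2}$ times a quantity that
tends to zero as $\ell\to\infty$.
\item The region where $d\le s$ and the graph is not a perfect matching has
measure $O(s^{p+1})$.
\item The region where the graph is a perfect matching, but two of its pairs
come within $\tau$ of each other, has measure $O(\tau s^p)$.
\end{itemize}
The remainder splits according to the $(2p-1)!!$ pairings. In each part the
momenta are $(\vp_i+h_i,\vp_i)$, $i=1,\dots,p$, with $|h_i|\le s$ and with
$\tau$-separated $\vp_i\in\mathcal K$.

Here $T=e^{H}T_0$, where $T_0$ is the value at $h=0$ and
$H=\sum_ih_iJ_i(e_3)$ acts on the first member of each pair. An eigenvector of
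$T_0$ with unimodular eigenvalue is a common eigenvector of the
$\pi_\Phi(W)$. By Lemma~\ref{l2}(d) it is fixed by $SO(3)^p$, so it is a
multiple of $\Omega=(\mathbb I/\sqrt3)^{\otimes p}$, where $\mathbb I$ is the
identity matrix. The eigenvalue $1$ is therefore simple, with projector
$\Omega\Omega^\dagger$. By compactness, the rest of the spectrum stays
uniformly inside the unit circle.

The vector $J_i(e_3)\Omega$ has $J(e_3)/\sqrt3$ in slot $i$ and has squared
norm $2/3$. The subspaces $\{J_i(a)\Omega\}$ are orthogonal to each other and
to $\Omega$. Since $gJ(a)g^T=J(ga)$, the operator $T_0$ acts on the $i$th of
them as $M(\vp_i)$ acts on $a$. Second-order perturbation theory \cite{Kato}
gives the leading eigenvalue
\begin{equation}\label{eig}
\Lambda=1-\tfrac12\left\langle H\Omega,(1+T_0)(1-T_0)^{-1}H\Omega\right\rangle
+O(|h|^3)=1-\tfrac13\sum_iD(\vp_i)h_i^2+O(|h|^3).
\end{equation}
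With $h_i=u_i/\sqrt t$, it follows that
$T^t\to\Omega\Omega^\dagger\prod_ie^{-D(\vp_i)u_i^2/3}$ uniformly. The product
of $\Omega\Omega^\dagger$ with $\bigotimes_iF(\vp_i)^{\otimes2}$ is
$\prod_i\|F(\vp_i)\|^2/3$. Also,
\[
\frac13\int_{\mathbb R}e^{-Du^2/3}\,\frac{du}{2\pi}=\frac1{\sqrt{12\pi D}} .
\]
Let $t\to\infty$, then $\tau\to0$, then $\ell\to\infty$. We find that
$t^{p/2}\E Y_t^{2p}$ tends to $(2p-1)!!$ times the $p$th power of
Eq.~(\ref{var}).
\end{proof}

\begin{theorem}\label{t1}
If the law is not exceptional, then with probability one
\[
P_L(t)\to\tfrac12,\qquad P_R(t)\to\tfrac12,\qquad Q(t)\to0
\]
for all initial states simultaneously. If the law is exceptional, then for
every $\delta>0$ there is a finitely supported product state with
$|r_t|>1-\delta$ for all $t$ and all coin sequences from $\cW$.
\end{theorem}

\begin{proof}
Let the law be nonexceptional. By Lemma~\ref{l2}, a closed arc is admissible
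if it avoids $\bar\vp$, $\bar\vp+\pi$ and the finitely many nonregular
momenta. Finite sums of continuous functions supported in such arcs are dense
in $L^1$. For each summand, $y\cdot r_t$ is the variable $Y_t$ with $F=yf^T$.
Lemma~\ref{l5} therefore gives $\E|r_t|^6=O(t^{-3/2})$ for these sums.

This bound is summable, so $r_t\to0$ almost surely for a countable dense set
of $f$. By Eq.~(\ref{contr}), $r_t\to0$ on the same event for every $f\in L^1$.
The same approximation shows that, for each $f\in L^1$ and $\delta>0$,
\begin{equation}\label{tail}
\mathrm{Prob}(|r_t|>\delta)=O(t^{-3/2}).
\end{equation}

For an exceptional law there is a continuous unit vector $n(\vp)$ on some arc
with $g_\vp(W)n(\vp)=\pm n(\vp)$, where the sign depends only on $W$. In (E1)
take the axis of $g_\vp$. In (E2) take $e_3$. In (E3), $g_\vp(W_-)$ is a
half-turn about a horizontal axis that turns with $\vp$. Take $n(\vp)$
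orthogonal to this axis and to the axis of $W_-^{-1}W_+$. Then
$g_\vp(W_\pm)n=\pm n$.

Choose a product state whose coin has Bloch vector $n(\vp_*)$ and whose
momentum is supported where $|n(\vp)-n(\vp_*)|<\delta/3$. By Eq.~(\ref{r}),
$r_t$ stays within $2\delta/3$ of $\pm n(\vp_*)$. Truncating and renormalizing
the position wave function changes $f$ arbitrarily little in $L^1$, and
Eq.~(\ref{contr}) completes the proof.
\end{proof}

For a fixed coin, the limit $Q\to0$ of Ref.~\cite{Romanelli} is reached only
from special states. For a nonexceptional law it is reached from all of them,
even from states chosen with knowledge of the whole coin sequence.

\subsection{Gaussian fluctuations}

A real law has a symmetry that correlates different momenta. Let $X$ be the
half-turn about $x$, and write $x'=Z(\beta)x$. Then $WXW^{-1}=Z(2\beta)X$ for
all $W\in\cW$, and hence
\begin{equation}\label{mirror}
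G_t(\vp^*)=XG_t(\vp)X,\qquad D(\vp^*)=D(\vp),\qquad \vp^*=-\vp-2\beta .
\end{equation}
We define
\begin{equation}\label{AB}
A=\int\frac{|f(\vp)|^2}{\sqrt{12\pi D(\vp)}}\dvp,\qquad
B=\int\frac{f(\vp)\cdot Xf(\vp^*)}{\sqrt{12\pi D(\vp)}}\dvp ,
\end{equation}
where $B$ is needed only for real laws.

\begin{theorem}\label{t2}
Let the law be neither exceptional nor critical, and let $f\in L^2$. Then
$t^{1/4}r_t$ converges in distribution to a centered Gaussian vector with
covariance
\begin{equation}\label{Sigma}
\Sigma=\begin{cases}A\,\mathbb I+B\,X&\text{if the law is real},\\
A\,\mathbb I&\text{otherwise}.\end{cases}
\end{equation}
Moreover, $\sqrt t\,\E|r_t|^2\to\tr\Sigma$.
\end{theorem}

\begin{proof}
First let $f$ be continuous and supported in a compact set of regular momenta.
If the law is not real, that set is admissible by Lemma~\ref{l2}(c).
Lemma~\ref{l5} with $F=yf^T$ gives the limiting variance $A|y|^2$ for
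$t^{1/4}y\cdot r_t$.

If the law is real, assume also that the support avoids the two fixed points
of $\vp\mapsto\vp^*$. These points divide the circle into two halves. By
Lemma~\ref{l2}(c), neither half contains two conjugate momenta. Using
Eq.~(\ref{mirror}), we write $y\cdot r_t$ as an integral $Y_t$ over one half,
with
\[
F(\vp)=y\,f(\vp)^T+(Xy)\,\big(Xf(\vp^*)\big)^T .
\]
Then
\[
\|F\|^2=|y|^2\left(|f(\vp)|^2+|f(\vp^*)|^2\right)
+2\,(y\cdot Xy)\,f(\vp)\cdot Xf(\vp^*),
\]
and Eq.~(\ref{var}) equals $y\cdot\Sigma y$. In both cases the method of
moments and the Cram\'er--Wold device prove the theorem for these $f$.

Comparing Eqs.~(\ref{L2}) and (\ref{var}) for $f$ supported in small arcs shows
that $D^{-1/2}$ is bounded on the regular momenta. So $\Sigma$ depends
continuously on $f\in L^2$. The functions treated above are dense in $L^2$. By
Eq.~(\ref{L2}), the resulting error in $t^{1/4}r_t$ is small in mean square,
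uniformly in $t$. Both conclusions follow.
\end{proof}

In particular, $\rho_c(t+1)-\rho_c(t)$ is $O(t^{-1/4})$ in root mean square.
This is the behavior that Ref.~\cite{VAR} assumed on numerical grounds.

\subsection{Critical laws}

For a critical law, $D$ vanishes at the stalled momentum $\vp_0$, and the
integral $A$ can diverge. The decay is then slower.

\begin{theorem}\label{t3}
Let the law be nonexceptional and critical, and let $f$ be continuous. Then
$D''(\vp_0)>0$, and
\begin{equation}\label{log}
\lim_{t\to\infty}\frac{\sqrt t}{\ln t}\,\E|r_t|^2
=|f(\vp_0)|^2\sqrt{\frac{3}{8\pi^3D''(\vp_0)}} .
\end{equation}
\end{theorem}

\begin{proof}
We first show that $\vp_0+h$ and $\vp_0-h$ are conjugate. Let
$z(h)=e^{-ih\sigma_3/2}$ and $\tilde C=z(\vp_0)C$. Let $v=v_\perp+e_3/2$ solve
Eq.~(\ref{stall}), with $v_\perp$ horizontal. The matrix
\[
V=\cos\tfrac h2-2i\sin\tfrac h2\;v\cdot\sigma
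=z(h)-2i\sin\tfrac h2\;v_\perp\cdot\sigma
\]
is a nonzero multiple of a unitary. By Eq.~(\ref{stall}),
\[
\tilde CV\tilde C^\dagger=z(-h)-2i\sin\tfrac h2\;v_\perp\cdot\sigma
=z(-h)Vz(-h).
\]
Thus $z(h)\tilde CV=Vz(-h)\tilde C$ for every coin, as claimed.
Equation~(\ref{trace}) is therefore even about $\vp_0$, and
\begin{equation}\label{even}
\tr g_{\vp_0+h}(W_0)=w_0\pm(1+w_0)\cos h .
\end{equation}

By Lemma~\ref{l3}, the part of Eq.~(\ref{second}) outside any fixed
neighborhood of $(\vp_0,\vp_0)$ is $O(t^{-1/2})$. Inside a small neighborhood,
write $\vp=\vp_0+h$ and $\vp'=\vp_0+h'$.

Since $\vp_0$ is irreducible, Schur's lemma shows that a unimodular eigenvalue
of $T(\vp_0,\vp_0)$ is simple and has a unitary eigenmatrix. Taking
determinants, the eigenvalue is a cube root of unity. The eigenvalue $1$ is
present, with eigenmatrix $\mathbb I$. Let $\Lambda(h,h')$ be the analytic
continuation of any of these eigenvalues. By Eq.~(\ref{equiv}), its eigenmatrix
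satisfies the hypothesis preceding Eq.~(\ref{alt1}) with
$\lambda=\Lambda/|\Lambda|$ and $s^2=C(1-|\Lambda|)$. As $\eta$ is bounded
below near $\vp_0$, the alternative (\ref{alt2}) applies. Hence
\begin{equation}\label{trl}
\tr g_\vp=\lambda\tr g_{\vp'}+O\big(\sqrt{1-|\Lambda|}\big).
\end{equation}

Suppose that $\Lambda(0,0)$ is not real. The traces are real, so both are
$O(\sqrt{1-|\Lambda|})$, and they vanish at $\vp_0$. Equation~(\ref{even}) then
gives $1-|\Lambda|\ge c(h^4+h'^4)$. Such an eigenvalue contributes
$O(t^{-1/2})$ to Eq.~(\ref{second}). The eigenvalues that start inside the
unit circle contribute an exponentially small term.

There remains the branch with $\Lambda(0,0)=1$. It is real and at most $1$,
and it equals $1$ on the two lines $h'=\pm h$ of conjugate momenta. Therefore
\[
1-\Lambda=(h-h')^2(h+h')^2\,\alpha(h,h')
\]
with $\alpha$ analytic. Equations~(\ref{even}) and (\ref{trl}) give
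$1-\Lambda\ge c(h^2-h'^2)^2$, so $\alpha_0=\alpha(0,0)>0$. For $p=1$, the
derivation of Eq.~(\ref{eig}) needs only that the eigenvalue $1$ be simple. It
gives $D(\vp_0+h)=12h^2\alpha(h,h)$, and so $D''(\vp_0)=24\alpha_0$.

At the origin the eigenprojector is $X\mapsto(\tr X)\,\mathbb I/3$. The
coefficient of $\Lambda^t$ in Eq.~(\ref{second}) therefore tends to
$|f(\vp_0)|^2$. In the variables $\xi=h-h'$ and $\zeta=h+h'$ we have, for any
fixed $\delta,\alpha>0$,
\[
\iint_{|\xi|,|\zeta|<\delta}e^{-\alpha t\xi^2\zeta^2}\,\frac{d\xi\,d\zeta}2
=\frac12\sqrt{\frac\pi{\alpha t}}\,\ln t+O(t^{-1/2}).
\]
Divide by $(2\pi)^2$, let $t\to\infty$, and then let $\delta\to0$. This gives
Eq.~(\ref{log}).
\end{proof}

\section{Entropy of entanglement}\label{s5}

The eigenvalues of $\rho_c$ are $(1\pm|r_t|)/2$. The entropy of entanglement
$S_t=-\tr\rho_c\log_2\rho_c$ therefore satisfies
\begin{equation}\label{S}
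1-S_t=\frac{|r_t|^2}{2\ln2}+O(|r_t|^4).
\end{equation}
By Theorem~\ref{t1}, $S_t\to1$ almost surely for all initial states if and
only if the law is not exceptional. Family (E3) shows that randomness between
two coins is not always enough, even when one of them is the Hadamard coin.

By Eq.~(\ref{tail}), $\E|r_t|^4\le\delta^2\E|r_t|^2+O(t^{-3/2})$ for every
$\delta>0$. The error term in Eq.~(\ref{S}) is thus negligible in the mean as
well. Under the hypotheses of Theorem~\ref{t2},
\begin{equation}\label{Slim}
\sqrt t\,(1-S_t)\ \Longrightarrow\ \frac{|\mathcal N(0,\Sigma)|^2}{2\ln2},
\qquad \sqrt t\,\E(1-S_t)\to\frac{\tr\Sigma}{2\ln2}.
\end{equation}
When the law is not real, the limit is $A\chi_3^2/(2\ln2)$, where $\chi_3^2$
is chi-square with three degrees of freedom. Under the hypotheses of
Theorem~\ref{t3}, $\sqrt t\,\E(1-S_t)/\ln t$ tends to the right side of
Eq.~(\ref{log}) divided by $2\ln2$.

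We now evaluate these formulas for a walker that starts at one site. In each
case $D=2v_3-1$ follows from the $3\times3$ linear system $(1-M)v=e_3$.

\emph{Haar coins.} Here $M=0$ and $D=1$, so $A=(12\pi)^{-1/2}$. As a check,
$T(\vp+h,\vp)$ has rank one, with eigenvalue $(1+2\cos h)/3$. This gives the
exact formula
\[
\E|r_t|^2=\int\left(\frac{1+2\cos h}3\right)^t\frac{dh}{2\pi}
\sim\sqrt{\frac3{4\pi t}},
\]
in agreement with $3A/\sqrt t$.

\emph{The coin $K(\theta)$ with a random angle.} The rotation is the half-turn
about $(\sin\theta,0,\cos\theta)$. The law is exceptional only if $\theta$ is
constant modulo $\pi$ or is confined to multiples of $\pi/2$. Otherwise it is
real, with $x=e_2$. It is not critical, since two of these half-turns agree
only on the horizontal axis $e_2$. With $\kappa=\E e^{2i\theta}$ we find
$v_3=(1+\mathrm{Re}\,\kappa)/(1-|\kappa|^2)$, so
\begin{equation}
D=\frac{|1+\kappa|^2}{1-|\kappa|^2}
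\end{equation}
does not depend on the momentum. Put $q=(r_0\cdot e_2)^2$. Then
$B=(2q-1)A$, and
\begin{equation}
t^{1/4}(P_L-P_R)\ \Longrightarrow\
\mathcal N\!\left(0,\frac{2(1-q)}{\sqrt{12\pi D}}\right),\qquad
\E(1-S_t)\sim\frac{2-q}{\ln2\,\sqrt{12\pi Dt}} .
\end{equation}
The limit of the GCD no longer depends on the initial coin state, but its
fluctuations do. The mean deficit for $q=1$ is half of that for $q=0$.

\emph{Hadamard and Fourier coins.} Choose $(\sigma_1+\sigma_3)/\sqrt2$ or
$(1+i\sigma_1)/\sqrt2$ with equal probabilities. This is the two-coin walk
left without proof in Ref.~\cite{VAR}. The rotations send $u$ to
$(u_3,-u_2,u_1)$ and to $(u_1,u_3,-u_2)$. They differ by a third of a turn
about $(1,-1,1)$, a vector that both send to $(1,1,1)$. The law is therefore
not exceptional, real or critical. We find
\begin{equation}
D(\vp)=\frac{2-\sin\vp}{1+\sin\vp},\qquad
A=\frac{\ln(\sqrt2+\sqrt3)}{\sqrt{3\pi^3}} .
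\end{equation}
Hence $\E(1-S_t)\sim3A/(2\ln2\,\sqrt t)\approx0.257/\sqrt t$ for every initial
coin state.

\emph{A critical pair.} Choose $(1-i\sigma_1)/\sqrt2$ or
$(1-i\sigma_2)/\sqrt2$ with equal probabilities. Both rotations send
$(1,-1,1)$ to $(1,-1,-1)$, so the law is critical, with $\vp_0=0$. We find
\begin{equation}
D(\vp)=\frac{3(1-\cos\vp)}{2-\cos\vp},\qquad
\E|r_t|^2\sim\frac{\ln t}{(2\pi)^{3/2}\sqrt t}.
\end{equation}
This walk also uses two unbiased coins, but it does not obey the pure
$t^{-1/4}$ law.

Finally, Ref.~\cite{Romanelli} compares $S_t$ with the Shannon entropy $S^S_t$
of the GCD. The latter obeys Eq.~(\ref{S}) with $|r_t|$ replaced by
$|P_L-P_R|$. If $\Sigma=A\,\mathbb I$ with $A>0$, the direction of $r_t$
becomes uniform on the sphere. The ratio $(1-S_t^S)/(1-S_t)$ then converges in
distribution to the square of a uniform variable on $[0,1]$.

\section{Conclusion}\label{s6}

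We have determined, for every law of independent and identically distributed
coins, whether the QW on the line drives all initial states to the balanced
GCD and to maximal entanglement. It does so almost surely, except for a fixed
coin, for mixtures of diagonal and antidiagonal coins, and for orthogonal
pairs that contain an antidiagonal coin. The dependence on the initial state
found in Ref.~\cite{Romanelli} thus belongs to one of three exceptional
families.

For noncritical laws the GCD and the interference term have jointly Gaussian
fluctuations of size $t^{-1/4}$. Their covariance is fixed by the diffusion
constant $D(\vp)$ and the initial state, and it gives the limiting
distribution of the entropy deficit. For critical laws $D$ vanishes at one
momentum, and the mean deficit gains a factor $\ln t$ whose coefficient we
have computed. The limiting distribution in the critical case is not
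determined here.

\end{document}
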